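# Neither Naked nor Thunderbolt: The End Point of Evaporation in the Decoupled Ghost Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Hawking and Stewart argued that a two dimensional black hole never stops radiating, so that evaporation ends in a naked singularity or, for equations without special symmetry, in a thunderbolt. We determine the end point rigorously in one of their two theories without special symmetry, Strominger's decoupled ghost theory, for every number $0<N<24$ of scalar fields. Any pulse of positive energy, however weak or strong, forms a black hole. The spacetime is future null geodesically complete and null infinity is complete, so neither kind of singularity occurs. The exterior converges to a unique static remnant of positive mass and surface gravity $(1-N/24)^{-1/2}$. The interior ends on a spacelike de Sitter infinity. This proves the picture conjectured by Piran and Strominger in 1993.

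## 1. Introduction

A semi classical black hole may settle down to a remnant, expose a naked singularity, or end in a thunderbolt, a singularity that runs out to infinity and cuts spacetime off at a finite retarded time. Hawking and Stewart [1] compared these possibilities in four models descended from that of Callan, Giddings, Harvey and Strominger (CGHS) [2]. Two have an extra symmetry, can be solved exactly [3], and give naked singularities. The others are the original CGHS theory and Strominger's decoupled ghost theory [4], for which their numerical solutions suggested thunderbolts when $N>24$. They explained both outcomes by arguing that the radiation continues at a steady rate. For $N<24$ they saw signs of a black hole that grows by emitting negative energy.

Later numerical work on the CGHS equations found a naked singularity instead [5,6], with regular curvature on the last ray [7]. Thunderbolts have recently reappeared in a four dimensional model [8]. As far as we know, no published argument proves what the end point is in either of the two theories of [1] that lack a symmetry.

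For the decoupled ghost theory with $N<24$, Strominger [4] showed that the solution is regular along an incoming shock. He also found static solutions supported by a radiation bath, some with de Sitter interiors. He left open whether singularities form later. Piran and Strominger [6] simulated a collapse with $N=12$. They suggested that even weak shocks leave a stable remnant with a de Sitter-like interior, perhaps lighter than the vacuum. Remnants have also been studied in models with modified potentials [9]. A recent exactly solvable model with Strominger's ghosts is nonsingular, but its Hawking flux never switches off [10].

We settle the problem for all $N<24$, with no restriction on the size of the pulse. The remnant exists, is unique, and attracts every solution. Its mass lies above that of the vacuum. The argument for steady radiation in [1] therefore fails in one of the theories considered there. We do not treat $N\ge24$.

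Three ideas are borrowed. Our field variables are analogues of those in [3]. We reduce the system to one equation along null rays, as Christodoulou did for spherical collapse [11]. Our estimates come from completing squares in the constraints, in the manner of Bogomolny [12].

Section 2 describes the model and states the theorem. Section 3 shows that a horizon forms, section 4 controls the exterior, and section 5 identifies its limit. The interior is treated in section 6, and the result is discussed in section 7. An appendix constructs the solution near past null infinity.

## 2. The semi classical model

We set $\lambda=1$, write $ds^2=-e^{2\rho}du\,dv$, and define

$$n=N/24,\qquad \epsilon=1-n,\qquad k=1/\sqrt\epsilon,\qquad a=1-\sqrt\epsilon,$$

$$\Phi=e^{-2\phi}=e^{f},\qquad V=e^{2\rho-2\phi}=e^{\ell},\qquad P=(\Phi-n)^2+n\epsilon .$$

Throughout, $0<n<1$. The evolution equations, (2.8) and (2.9b) of [1], are

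$$f_{uv}=-(\Phi-n)E/P,\qquad \ell_{uv}=nE/P,\qquad E=V+\Phi f_uf_v . \tag{2.1}$$

The usual mass function and the curvature scalar are

$$\mu=\Phi E/V=\Phi+\Phi_u\Phi_v/V,\qquad R=4\Phi\mu/P. \tag{2.2}$$

The Bondi mass $M_B$ is the limit of $\mu$ along an outgoing ray.

Introduce

$$h=\Phi-nf,\qquad \chi=h-\epsilon\ell,\qquad d\Omega=\sqrt P\,df,\qquad s=\frac{dh}{d\Omega}=\frac{\Phi-n}{\sqrt P}. \tag{2.3}$$

The field $\Omega$ ranges over the whole real line. The function $s$ increases from $-\sqrt n$ to $1$, and $1-s^2=n\epsilon/P$. Equations (2.1) become

$$\chi_{uv}=-V,\qquad \Omega_{uv}=-sV,\qquad V=e^{(h-\chi)/\epsilon}. \tag{2.4}$$

The constraints of [4] become

$$\chi_{uu}+\frac{\chi_u^2-\Omega_u^2}{2\epsilon}=\frac12,\qquad \chi_{vv}+\frac{\chi_v^2-\Omega_v^2}{2\epsilon}=\frac12-T(v), \tag{2.5}$$

where $T$ is the incoming energy flux. Both are preserved by (2.4). We abbreviate

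$$p=\chi_v,\qquad q=p+\sqrt\epsilon,\qquad Y=1+p,\qquad X=1-\chi_u,\qquad \xi=X/V,\qquad \omega=\Omega_v .$$

For $v<0$ the solution is the linear dilaton vacuum, $\Phi=V=X=Y=e^{v-u}$. We take

$$T=M_0\,\delta(v)+T_1(v),$$

where $M_0\ge0$ and $T_1\ge0$ is smooth on $[0,\infty)$ and vanishes for $v\ge v_1>0$. The total energy $M=\int T$ is assumed positive. This covers both shocks and smooth pulses.

As in [6], the solution is required to approach the classical one as $u\to-\infty$. (In [1] the classical data were placed on a ray at finite $u$.) Put $m(v)=\int_{[0,v]}(e^{v-v'}-1)T(v')\,dv'$. The appendix constructs the solution for $u\le u_0$, with $u_0$ sufficiently negative. There, uniformly in $v\ge0$,

$$V,\quad X,\quad -\Phi_u,\quad \Phi+m,\quad Y+m_v\quad\text{all equal}\quad e^{v-u}+O(e^{u+v}). \tag{2.6}$$

Also $\omega-p\to\epsilon$ as $u\to-\infty$. Let $\mathcal D$ be the maximal development. It is an open set containing the past of each of its points. The letter $C$ will denote positive constants that may depend on $N$ and $T$.

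Since $|s|<1$, equations (2.4) bound $\chi$ and $\Omega$ on a coordinate rectangle in terms of their edge data and $\iint V$. A null ray can therefore leave $\mathcal D$ at a finite coordinate value only if this integral diverges, and then $\chi\to-\infty$. By (2.5), the function $y=e^{\chi/2\epsilon}$ satisfies $y_{uu}\ge0$ and $y_{vv}\ge-Ty/2\epsilon$. So $y$ vanishes at least linearly at the end of the ray. Both $V$ and $e^{2\rho}$ exceed a constant times $y^{-2}$, because $h$ and $\Phi-f$ are bounded below. Thus, along any ray that leaves $\mathcal D$ at a finite coordinate value,

$$\int e^{-\chi/\epsilon}=\int V=\int e^{2\rho}=\infty. \tag{2.7}$$

By a *remnant* we mean a solution of (2.4) and (2.5) with $T=0$ that depends only on the difference $\sigma$ of its null coordinates and has the following limits.

- As $\sigma\to\infty$, we have $\Phi\to\infty$ and $f_\sigma,\ell_\sigma\to1$.
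- As $\sigma\to-\infty$, we have $\Phi\to\Phi_H\in(0,\infty)$, $\Omega_\sigma\to0$ and $\chi_\sigma\to-\sqrt\epsilon$.

The second condition describes a horizon of surface gravity $k$.

**Theorem.** *Let $0<N<24$ and let $T$ be any pulse as above.*

*(i) Every null geodesic in $\mathcal D$ is future complete.*

*(ii) There is an event horizon at a finite $u=u_H$, and it extends to $v=\infty$. Along each ray $u<u_H$ the metric tends to $-dw\,dv$ and $\Phi\sim e^{v-w(u)}$. As $u\uparrow u_H$, the Bondi time $w$ tends to infinity and $\ln(dw/du)=kw+O(1)$.*

*(iii) There is exactly one remnant. It has $n<\Phi_H<1+\sqrt\epsilon$ and mass $M_*>0$. As $v\to\infty$, the dilaton, metric and curvature in the coordinates $(v,p)$ converge to those of the remnant. The convergence is uniform on bounded ranges of $p$, up to and including the horizon. The Bondi mass tends to $M$ as $w\to-\infty$ and to $M_*$ as $w\to\infty$.*

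*(iv) The rays $u>u_H$ end on a spacelike curve, the graph of a continuous, strictly decreasing function of $u$. The curvature is bounded near each point of this curve. Along every null ray that reaches it, $\Phi\to N/24$ and $R\to4N/(24-N)$.*

## 3. Formation of the horizon

By (2.4), $p_u=-V$ and $X_v=V$. In particular $X>0$. We may use $p$ as a parameter on ingoing rays and $X$ as a parameter on outgoing rays. Subscripts $p$ and $q$ will mean derivatives along ingoing rays. Subscripts $v$ always mean derivatives at fixed $u$.

Let $x>0$ be either $\pm p+\text{const}$ on an ingoing ray, or $X$ on an outgoing ray, and let a prime denote $d/dx$. Since $d\Omega^2=dh^2+n\epsilon\,df^2$ and $h=\chi+\epsilon\ell$, the constraints read

$$\chi''=\frac n2f'^2+\frac\epsilon2\ell'^2+\frac{1-2T}{2V^2}. \tag{3.1}$$

Here and in (3.2), $T$ is omitted on ingoing rays. For any constants $\alpha,\beta$ it follows that

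$$\begin{aligned}W_{\alpha,\beta}&:=x\chi'-\chi-n\alpha f-\epsilon\beta\ell+\tfrac12(n\alpha^2+\epsilon\beta^2)\ln x,\\ W_{\alpha,\beta}'&=\frac x2\Big[n\Big(f'-\frac\alpha x\Big)^2+\epsilon\Big(\ell'-\frac\beta x\Big)^2+\frac{1-2T}{V^2}\Big].\end{aligned}\tag{3.2}$$

We shall use this identity three times, with exponents suited to the vacuum, to the remnant and to de Sitter space.

First take $\alpha=\beta=1$, with $x=X$ on outgoing rays and $x=Y+c$ on ingoing rays, where $c$ is a constant. In both cases $(v-u)'=1/V$. Hence

$$I=x\chi'-\Phi+\ln x+u-v+1$$

has derivative

$$\frac x2\Big[n\Big(f'-\frac1x\Big)^2+\epsilon\Big(\ell'-\frac1x\Big)^2+\Big(\frac1V-\frac1x\Big)^2\Big], \tag{3.3}$$

with an extra term $-xT/V^2$ on outgoing rays.

Fix a point at which $Y+c>0$. Let $S_{\rm out},S_{\rm in}\ge0$ be the integrals of (3.3) over the two rays to its past. On the outgoing ray, $I$ vanishes in the vacuum. On the ingoing ray, (2.6) gives $I\to c+m-m_v=c-\int_{[0,v]}T$ as $u\to-\infty$. At the chosen point, therefore,

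$$I_{\rm out}=S_{\rm out}-\int_{[0,v]}\xi T,\qquad I_{\rm in}=c-\int_{[0,v]}T-S_{\rm in}. \tag{3.4}$$

We have $\chi'=(Y-1)/V$ on the first ray and $\chi'=(X-1)/V$ on the second. Subtracting, and writing $g(r)=r-1-\ln r\ge0$, we obtain

$$g\Big(\frac{Y+c}V\Big)+c(1-\xi)=g(\xi)+\int_{[0,v]}(1-\xi)T+S_{\rm in}+S_{\rm out}. \tag{3.5}$$

**Lemma 1.** *Throughout $\mathcal D$, $X\le V$ and $Y\le V$.*

*Proof.* Suppose first that $M_0>0$. Choosing $c=V-Y$ in (3.5) gives

$$(V-Y)(1-\xi)\ge\int_{[0,v]}(1-\xi)T+S_{\rm out}. \tag{3.6}$$

By (2.4), the jumps of $p$ and $\omega$ across the shock do not depend on $u$, so both equal $-M_0$. Just after the shock, then, $\xi=1$, $V-Y=M_0$ and $f_v\ne1$. In particular $S_{\rm out}>0$ for $v>0$.

Consider outgoing segments $0\le v\le v_2$ in $\mathcal D$. By (2.6), $V>Y$ on them when $u$ is very negative. As long as this holds, Gronwall's inequality applied to the negative part of $1-\xi$ in (3.6) gives $\xi\le1$. At the first $u$ for which $V=Y$ somewhere on the segment, we still have $\xi\le1$ by continuity. Then (3.6) gives $0\ge S_{\rm out}>0$, which is impossible.

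The case $M_0=0$ follows by letting $M_0\downarrow0$ and using continuous dependence on the data. ∎

Now let $v\ge v_1$ and take $c=0$. Where $Y>0$, put $r=Y/V\le1$. By (3.5) and Lemma 1,

$$-\ln r\ \ge\ g(r)\ \ge\ S_{\rm in}\ \ge\ G:=\int_{-\infty}^u\frac{(1-r)^2}{2r}\,du . \tag{3.7}$$

Thus $r\le e^{-G}$, and $G_u\ge\cosh G-1$.

For $v\ge v_1$, $m_v$ is a positive constant times $e^v$. Taking $u_0$ sufficiently negative, (2.6) gives $1-r\ge e^u/C$ for $u\le u_0$. So $G(u_0,v)\ge1/C$, uniformly in $v$. The differential inequality then makes $G$ blow up within a bounded interval of $u$. Hence $Y$ can be positive only for $u<u_{\max}$, with $u_{\max}$ independent of $v$. If an ingoing ray leaves $\mathcal D$ earlier, then $Y\to-\infty$ on it by (2.7). In either case $Y$ reaches zero.

Every ingoing ray with $v\ge v_1$ therefore crosses the curve $\Gamma$ on which $q=0$, or equivalently $Y=a$. Write this curve as $u=\gamma(v)$. For $v\ge v_1$ the second constraint reads

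$$\Pi:=p_v=kq+\frac{\omega^2-q^2}{2\epsilon}. \tag{3.8}$$

It gives $d\gamma/dv=\omega^2/2\epsilon V\ge0$. So $\gamma$ increases to a finite limit, which we call $u_H$.

## 4. The exterior at late times

We work in the region $\mathcal U=\{v\ge v_1,\ Y\ge a/2\}$. Set $K=\chi+\sqrt\epsilon\,v-u$. Then $K_u=-X<0$, while along $\Gamma$

$$\frac{dK}{dv}=-\frac{\xi\omega^2}{2\epsilon}. \tag{4.1}$$

So $K\le C$ on the inner edge $Y=a/2$.

For a lower bound, apply (3.2) on an ingoing ray with $x=Y$, $\alpha=1$ and $\beta=1-k$. This gives

$$W=Y\chi_p-\Phi+\sqrt\epsilon\,\ell+a\ln Y .$$

On $u=u_0$, (2.6) gives $\ell=v+O(1)$ and $\ln Y=v+O(1)$. Also $I_{\rm in}\le0$ for $c=0$, by (3.4). Hence $W\le v+C$ there. On the inner edge, Lemma 1 gives $Y\chi_p=Y\xi-Y/V\ge-1$, and we have $\sqrt\epsilon\,\ell=kh+v-k(K+u)$. Let $S\ge0$ be the integral of $W_p$ between the inner edge and $u=u_0$. We conclude that on the inner edge

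$$S+\big[(k-1)\Phi-kn\ln\Phi\big]-kK\le C. \tag{4.2}$$

Since $k>1$, the bracket tends to $+\infty$ both as $\Phi\to0$ and as $\Phi\to\infty$. Thus $S$, $f$ and $K$ are bounded on the inner edge, uniformly in $v$. So is $\ell-kv$.

Put $\Lambda=\ln(2+Y)$. The bound on $S$ and the Cauchy–Schwarz inequality show that $f$ and $\ell-kv$ are $O(\Lambda)$ for $u\ge u_0$. For $u\le u_0$ the same follows from (2.6).

By (3.7), $S_{\rm in}$ is bounded on $u=u_0$. Together with the bound on $S$ and (3.1), this gives $\int_p^\infty\chi_{pp}\,dp\le C/Y$. Since $\chi_p\to1$ at past null infinity, we have $\chi_p=1+O(1/Y)$. Integrating from the inner edge, and using $\Phi=\chi+nf+\epsilon\ell$, we find throughout $\mathcal U$

$$\Phi=Y+O(\Lambda),\qquad \Phi\ge1/C,\qquad \ell=kv+O(\Lambda). \tag{4.3}$$

In the coordinates $(v,p)$ the metric is $\Phi^{-1}(dp-\Pi\,dv)\,dv$. By (2.4), $\omega_p=s$. The quantity $b=\omega-p$ therefore satisfies

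$$b=\epsilon+\int_p^\infty(1-s)\,dp,\qquad \Pi=\frac12+\frac{b(2p+b)}{2\epsilon},\qquad \ell_v=\Pi_p=\frac{s\omega-p}{\epsilon}. \tag{4.4}$$

Outgoing rays obey $dp/dv=\Pi$, and $d\Omega/dv=\omega$ along them. By (4.3), the quantities $\omega$, $\Pi$ and $\ell_v$ are bounded on bounded ranges of $p$. Moreover

$$\Pi\ge q/C\qquad(q\ge0). \tag{4.5}$$

This follows from (3.8) when $p\le0$, and from (4.4) with $b\ge\epsilon$ when $p\ge0$.

**The horizon.** Follow an outgoing ray back from $\Gamma$. It stays in $|q|\le a/2$ for a fixed interval of $v$, and it satisfies $\xi_v=1-\ell_v\xi$ with $\xi>0$. Hence $\xi\ge1/C$ on $\Gamma$ for $v\ge v_1+1$. Since $K$ is bounded below, (4.1) gives

$$\int_\Gamma\omega^2\,dv<\infty. \tag{4.6}$$

For $|q|\le a/2$ the ratio $V/e^{kv}$ is bounded above and below. So

$$u_H-\gamma(v)=\int_v^\infty\frac{\omega^2}{2\epsilon V}\,dv=o(e^{-kv}).$$

The $u$-distance from $\Gamma$ to the inner edge is at least $e^{-kv}/C$. The ray $u=u_H$ therefore lies in $\mathcal U$ for all large $v$, and $q\to0$ along it.

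**Null infinity.** For large $Y$, put $\eta=\Lambda/Y$. By (4.3), $1-s=(n\epsilon/2Y^2)(1+O(\eta))$. Thus $b=\epsilon+n\epsilon/2Y+O(\eta/Y)$. Substitution in (4.4) and in $\Phi_v=\omega\Phi/\sqrt P$ gives

$$Y_v=Y+O(\eta),\qquad \Phi_v=Y+O(\eta),\qquad \ell_v=1+O(\eta/Y). \tag{4.7}$$

A ray with $u<u_H$ eventually has $q>0$, so $Y\to\infty$ along it by (4.5). By (4.7), $Ye^{-v}$ and $\Phi e^{-v}$ tend to a common positive limit $e^{-w(u)}$, and $Ve^{-v}$ also has a positive limit. The convergence is locally uniform in $u$. Since $Y_u=-V$, we obtain $dw/du=\lim V/Y=\lim e^{2\rho}$.

For $u$ near $u_H$, let $v(u)$ be the time at which the ray crosses $Y=1$. Because $Y\le a<1$ on the horizon, $v(u)\to\infty$ as $u\uparrow u_H$. After the crossing, $\ln Y-v$ and $\ell-v$ change by uniformly bounded amounts. Hence $w=v(u)+O(1)$, and (4.3) gives $\ln(dw/du)=kv(u)+O(1)$. Rays with $u\ge u_H$ have $q\le0$ for $v\ge v_1$ and never reach this asymptotic region. This proves (ii).

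To control the mass, note that (2.4) implies

$$(\Omega_p)_v=s-\ell_v\Omega_p. \tag{4.8}$$

Put $\nu=Y(1-\Omega_p)$. Equations (4.7) and (4.8) give

$$\nu_v=O(\eta)(1+|\nu|),\qquad (\Phi-Y)_v=O(\eta),$$

$$\mu=\Phi-\Phi_p\Phi_v=\Phi-Y+\nu-n+O(\eta)(1+|\nu|).$$

The integral of $\eta$ over the remainder of the ray is $O(\eta)$. So $\nu$ stays bounded and $M_B$ exists. At any point of the ray where $Y$ is large,

$$|M_B-\mu|\le C\eta\,(1+|\nu|). \tag{4.9}$$

At $v=v_1$, (2.6) gives $\nu\to n$ and $\Phi-Y\to M$ as $u\to-\infty$. Thus $M_B\to M$ at early times.

**Late time limits.** The bound on $S$ makes $\Omega$ uniformly Hölder continuous in $q$ on bounded ranges. It is also uniformly Lipschitz along outgoing rays, whose speed $\Pi$ is bounded there. By the Arzelà–Ascoli theorem, any sequence $v_j\to\infty$ has a subsequence along which $\Omega(v+v_j,q)$ converges locally uniformly on $\mathbb R\times[0,\infty)$.

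By (4.3) and dominated convergence, $b$ and $\Pi$ converge too. Since $\Pi$ is uniformly Lipschitz in $q$, so do the outgoing rays. By (4.6), the limit has $\omega=0$ on $q=0$. The following lemma shows that it is static.

**Lemma 2.** *Let $\Omega(v,q)$ be defined for all real $v$ and $0\le q<q_1\le\infty$. Put $\omega=\int_0^qs\,dq$ and define $\Pi$ by (3.8). Suppose that on each strip $0\le q\le q_2<q_1$, the function $\Omega$ is bounded and uniformly continuous, and $\Pi\ge q/C$. Suppose also that $d\Omega/dv=\omega$ along the curves $dq/dv=\Pi$.*

*Then $\Omega$ is independent of $v$ and is determined by its value at $q=0$. Moreover $s$ is everywhere positive, everywhere negative, or identically zero.*

*Proof.* The line $q=0$ is one of the curves, so $\Omega$ has a constant value $\Omega_H$ on it. Every other curve approaches this line as $v\to-\infty$. Along such a curve,

$$\Omega=\Omega_H+\int_0^q(\omega/\Pi)\,dq.$$

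Take two solutions with the same $\Omega_H$, possibly the same solution. Let $\Delta(q)$ be the supremum of $|\Omega(v,q')-\tilde\Omega(\tilde v,q')|$ over all $v,\tilde v$ and all $q'\le q$. Then $|\omega-\tilde\omega|\le Cq\Delta$. Since $|\omega|,|\tilde\omega|\le q$ and $\Pi,\tilde\Pi\ge q/C$, it follows that $|\omega/\Pi-\tilde\omega/\tilde\Pi|\le C\Delta$. Hence $\Delta\le C\int_0^q\Delta$, and $\Delta=0$.

The last assertion follows from $\Omega_q=\omega/\Pi$ and $\omega_q=s$, because $s$ increases with $\Omega$. ∎

For a static limit, set $d\sigma=dq/\Pi$ and $V=\Pi$. Equations (4.4) then give $\chi_\sigma=p$, $\chi_{\sigma\sigma}=V$ and $\Omega_{\sigma\sigma}=sV$. The estimates (4.3) and (4.7) pass to the limit, which is therefore a remnant. Iterating the relation $\Omega_q=(\omega/q)/(\Pi/q)$ shows that it is smooth at the horizon.

## 5. The remnant

Consider any remnant, and let a prime now denote $d/d\sigma$. As a function of $q=\chi'+\sqrt\epsilon$, it satisfies the hypotheses of Lemma 2. So it is determined by $\Phi_H$. Since $\Phi\to\infty$, the lemma also gives $\Phi_H>n$ and $\Phi'>0$.

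Put $F=f'>0$, $L=\ell'$ and $Z=L-F$. The pair $(F,L)$ runs from $(0,k)$ at the horizon to $(1,1)$ at infinity. Equations (2.1) and the constraint give

$$F'=\frac{(\Phi-n)E}{P},\qquad L'=-\frac{nE}{P},\qquad Z'=-\frac{\Phi E}{P}, \tag{5.1}$$

$$E=V-\Phi F^2=\tfrac12(1-L^2)+\tfrac n2Z^2+\Phi FZ. \tag{5.2}$$

We claim that $Z>0$ everywhere. The function $J=L-nZ/\Phi$ satisfies $J'=nFZ/\Phi$ and tends to $1$ at infinity. At a first zero of $Z$ we would have $Z'\le0$. Then $E\ge0$, and so $L\le1$. If $L=1$, uniqueness for the ordinary differential equations gives $F\equiv L\equiv1$, which is excluded. So $J=L<1$ at that point, and $Z$ becomes negative.

While $Z<0$, $J$ decreases. At a next zero of $Z$ we would have $0<F=L=J<1$, and hence $Z'<0$. This is impossible for a function returning to zero from below. So $J$ decreases for ever, contradicting $J\to1$. This proves the claim.

Near the horizon $V\sim kq$ and $F=O(q)$, so $E>0$ there. At any zero of $E$, (5.1) and (5.2) give $E'=VZ>0$. Hence $E>0$ everywhere, and $L$ decreases from $k$ to $1$.

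The ratio $t=F/L$ thus increases from $0$ to $1$. Using it as the independent variable,

$$\frac{d\ln L}{dt}=-\frac n{\Phi-n+nt},\qquad \frac{df}{dt}=\frac{tP}{(\Phi-n+nt)D}, \tag{5.3}$$

where

$$D=\frac E{L^2}=\frac12\Big(\frac1{L^2}-1\Big)+\frac n2(1-t)^2+\Phi t(1-t)>0.$$

Suppose that two remnants have $\Phi_2>\Phi_1$ at $t=0$, where $L_1=L_2=k$. As long as $\Phi_2>\Phi_1$, the difference $\ln L_2-\ln L_1$ increases strictly. At a first crossing $\Phi_2=\Phi_1$ with $t<1$, we would have $D_2<D_1$. This gives $df_2/dt>df_1/dt$, which is impossible at such a crossing. Hence $L_2>L_1$ in the limit $t\to1$. But both limits equal $1$. So the remnant is unique, and it exists by section 4.

Integrating the first of equations (5.3) gives $\ln k<\ln[\Phi_H/(\Phi_H-n)]$. This is the bound $\Phi_H<1+\sqrt\epsilon$.

The argument leading to (4.9) applies to the remnant. So its mass $M_*=\lim\mu=\lim E$ exists. Because $L\ge1$, equations (5.1) and (5.2) give

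$$(\ln\Phi Z)'\ge F-\frac\Phi P\Big(\frac n2Z+\Phi F\Big)\ge-\frac C\Phi .$$

The right side is integrable at infinity, so $\Phi Z$ stays bounded away from zero there. But $Z=\int_\sigma^\infty(\Phi E/P)\,d\sigma$ implies $\Phi Z\to M_*$. Therefore $M_*>0$.

We return to the dynamical solution. All its late time limits coincide, so $\Omega$, $\omega$, $\Pi$ and $\ell_v$ converge to their remnant values. The convergence is uniform between the horizon and any fixed $q=Q$. In this region $\ell_v\ge\frac12$ at late times, because $L\ge1$. Outgoing rays followed backwards remain in the region, by (4.5).

Equation (4.8) is thus uniformly damped, and its coefficients converge. Integrating it along the rays shows that $\Omega_p$ converges uniformly as well. So do $\nu$, $\mu$ and $R$. Finally, apply (4.9) at $q=Q$, let $u\uparrow u_H$, and then let $Q\to\infty$. Since $\nu$ is bounded for the remnant, $M_B\to M_*$. This proves (iii).

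## 6. The interior

Suppose that $\int e^{-\chi/\epsilon}dv$ diverges along a segment $u=u_1$, $v_2\le v<v_3$. We claim that no rectangle $[u_1,u_2]\times[v_2,v_3)$ with $u_2>u_1$ lies in $\mathcal D$. Put

$$\psi=\frac{\chi(u_1,v)-\chi(u,v)}{\epsilon},\qquad z=\int_{v_2}^ve^{-\chi(u_1,v')/\epsilon}dv'.$$

Since $h$ is bounded below, (2.4) gives $\psi\ge-C+2c\iint e^\psi\,du\,dz$ for some $c>0$. By comparison with the solution of the corresponding equality,

$$\psi\ge-C-2\ln\big[1-ce^{-C}(u-u_1)z\big].$$

This blows up at a finite $z$, which proves the claim. The same holds with $u$ and $v$ exchanged.

The claim applies to the horizon, where $\chi=-\sqrt\epsilon\,v+O(1)$. So every ray $u>u_H$ ends at a finite $v$. By (2.7) it also applies to each ray that ends, so the boundary contains no null segments. The boundary is therefore the graph of a continuous, strictly decreasing function.

Fix a boundary point $(u_e,v_e)$, and work in the part of $\mathcal D$ with $u_0\le u\le u_e+1$ and $0\le v\le v_e+1$. Choose a constant $c$ so that $x=c-p\ge1$ there. Apply (3.2) with $\alpha=0$ and $\beta=2$, using $x$ on ingoing rays and $X$ on outgoing rays. Since $\xi\le1$, the source term contributes at most $M$. We obtain

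$$\frac{x(X-1)}V+h+\epsilon\ln\frac V{x^2}\le C,\qquad \frac{X(x-c)}V+h+\epsilon\ln\frac V{X^2}\le C. \tag{6.1}$$

By (2.7), $X\to\infty$ along the outgoing ray to the point. By continuity and $X_v>0$, we have $X\ge1$ in a neighbourhood of it. Put $H=xX/V$. Adding the two inequalities gives

$$2h+H-2\epsilon\ln H\le C.$$

So $\Phi$ and $H$ are bounded above and away from zero. Then (6.1) shows that $x$, $X$ and $\sqrt V$ are comparable. By (2.4), $|\Omega_u|\le X+C$ and $|\Omega_v|\le x+C$. Hence $R$ is bounded near the point, by (2.2).

Both expressions in (6.1) are now bounded below. Integrating (3.2) along $u=u_e$ therefore gives

$$\int\xi f_v^2\,dv<\infty. \tag{6.2}$$

To find the limits, we rescale the past of the point. Put

$$x_e(v)=x(u_e,v),\qquad \theta=x/x_e\le1,\qquad \varpi=\omega/x_e,\qquad d\tau=x_e\,dv,$$

and let $\varpi_1$ be the value of $\varpi$ at $\theta=1$. Since $d\tau$ is comparable to $d\ln X$, we have $\tau\to\infty$. Equation (6.2) says that $\int\varpi_1^2\,d\tau<\infty$. Equations (2.4) and (2.5) give

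$$\varpi=-\int_0^\theta s\,d\theta+o(1),\qquad |\Omega_\theta|\le C/\theta .$$

Along outgoing rays they give

$$\frac{d\Omega}{d\tau}=\varpi,\qquad \frac{d\theta}{d\tau}=\frac{\theta^2-\varpi^2-\theta(1-\varpi_1^2)}{2\epsilon}+o(1).$$

As in section 4, translates in $\tau$ have convergent subsequences, now on $\mathbb R\times(0,1]$. Every limit has $\varpi_1=0$. It follows that $\int_0^1s\,d\theta=0$ and $\varpi=\int_\theta^1s\,d\theta$.

Such a limit satisfies the hypotheses of Lemma 2, with $2\sqrt\epsilon(1-\theta)$, $2\sqrt\epsilon\,\varpi$ and $\tau/(2\sqrt\epsilon)$ in the roles of $q$, $\omega$ and $v$, and with $q_1=2\sqrt\epsilon$. So $s$ has a fixed sign or vanishes identically. Its integral is zero, so it vanishes.

Thus $\Phi\to n$ and $\omega/x\to0$ along $u=u_e$. Then $\Phi_u\Phi_v/V\to0$, and (2.2) gives $R\to4n/\epsilon$. Exchanging $u$ with $v$ and $x$ with $X$ gives the same limits along the ingoing ray. This proves (iv).

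It remains to prove (i). The affine length of a null ray is the integral of $e^{2\rho}$. It is infinite for rays that end on the boundary, by (2.7). It is infinite for outgoing rays with $u\le u_H$, by section 4. The only remaining rays are ingoing ones that reach $u=\infty$.

For these, put $\Psi=\chi+\Omega/\sqrt n$. Then $\Psi_{uv}\le0$, because $s\ge-\sqrt n$. Also

$$2\epsilon\rho=\big(\Phi-f+\Omega/\sqrt n\big)-\Psi .$$

The bracket has a finite limit as $\Phi\to0$ and tends to $+\infty$ as $\Phi\to\infty$, so it is bounded below. On $v=0$ we have $\rho=0$ and $\Phi=e^{-u}$, so $\Psi$ is bounded there for $u\ge u_0$. Integrating $\Psi_{uv}\le0$ bounds $\Psi$ above for $u\ge u_0$ on each ingoing ray. Hence $\rho$ is bounded below on it, and the ray is complete. ∎

## 7. Conclusions

For $N<24$ the decoupled ghost theory has no naked singularity and no thunderbolt. Nor does the black hole grow without limit. Every pulse leaves the same remnant, and the net energy radiated is $M-M_*$. A heavy black hole evaporates down to $M_*$, while a light one grows to $M_*$ by emitting negative energy. Weak shocks form remnants for this reason, and not because the remnant lies below the vacuum.

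There is a simple interpretation of why the radiation stops. On a static exterior with a regular horizon of surface gravity $\varkappa$, the left sides of (2.5) equal $\epsilon\varkappa^2/2$, against $1/2$ in the vacuum. The flux at infinity is the difference,

$$\frac12(1-\epsilon\varkappa^2)=\frac N{48}\varkappa^2-\frac12(\varkappa^2-1).$$

The first term is the Hawking flux of the scalars and the second is due to the ghosts. For a large black hole $\varkappa\approx1$, and the ghosts decouple as intended. Back reaction raises $\varkappa$, and the two terms cancel at $\varkappa=k$. The remnant therefore has a nonzero temperature but no net flux. For $N\ge24$ this cancellation is impossible.

The theorem concerns the semi classical equations. At small $N$ they are not a controlled approximation, although Strominger [4] gave a theory with different matter content in which they arise at leading order in a small parameter. The remnant depends on negative ghost energy, so we draw no conclusion about four dimensions. We have not proved timelike geodesic completeness or obtained a rate of convergence.

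## Appendix. The solution near past null infinity

Put $j(\Omega)=(h-\Omega)/\epsilon$. For large $\Omega$ its first two derivatives are $O(\Omega^{-2})$ and $O(\Omega^{-3})$. Fix the additive constant in $\Omega$ so that $j\to0$ at infinity. With $\zeta=(\Omega-\chi)/\epsilon$, equations (2.4) become

$$\zeta_{uv}=-\frac{dj}{d\Omega}\,e^{\zeta+j},\qquad \Omega_{uv}=-s\,e^{\zeta+j}. \tag{A.1}$$

Let $\hat\zeta$ and $\hat\Omega$ be the differences from the vacuum. We require $\hat\zeta$ and $\hat\Omega+m$ to equal the integrals, over $(-\infty,u]\times[0,v]$, of the corresponding differences of the right sides of (A.1). On $u\le u_0$, $v\ge0$ use the norms

$$\|\hat\zeta\|=\sup e^{-2u}|\hat\zeta|,\qquad \|\hat\Omega\|=\sup e^{-v}|\hat\Omega|.$$

Note that $\|m\|\le M$. On a bounded set, with $u_0$ sufficiently negative, the two integrands are bounded respectively by

$$C\big(e^{u-v}|\hat\zeta|+e^{2(u-v)}|\hat\Omega|\big),\qquad C\big(e^{v-u}|\hat\zeta|+e^{u-v}|\hat\Omega|\big),$$

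and they obey Lipschitz bounds of the same form. The two integrals therefore have norms at most

$$C\big(e^{u_0}\|\hat\zeta\|+\|\hat\Omega\|\big),\qquad Ce^{u_0}\big(\|\hat\zeta\|+\|\hat\Omega\|\big).$$

Choose $\vartheta>0$ small, and then $u_0$ sufficiently negative. The map is then a contraction on the ball $\|\hat\Omega\|+\vartheta\|\hat\zeta\|\le2M$. This gives a unique solution in the ball, depending continuously on the data.

Differentiating the integral equations shows that $\hat\zeta$, its first derivatives and $\hat\zeta_{vv}$ are $O(e^{2u})$. The corresponding quantities for $\hat\Omega+m$ are $O(e^{u+v})$. These estimates give (2.6), and also $\omega-p=\epsilon\zeta_v\to\epsilon$.

The first constraint (2.5) holds on $v=0$, and hence everywhere. The left side of the second is

$$\Omega_{vv}-\zeta_v\Omega_v-\epsilon\zeta_{vv}+\tfrac12\epsilon\zeta_v^2 .$$

It is independent of $u$, and as $u\to-\infty$ it tends to $\frac12-(m_{vv}-m_v)=\frac12-T$. The continuation to $u>u_0$ is a standard characteristic initial value problem for the smooth semilinear system (2.4).
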